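\documentclass{amsart}

\usepackage{amsmath,amssymb,amsfonts}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\IF}{\mathbb{F}}
\newcommand{\IK}{\mathbb{K}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Smith theory on fourfolds of $K3^{[2]}$ type]{A short proof of the fixed locus formula for holomorphic symplectic fourfolds of $K3^{[2]}$ type}
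\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $G$ be a group of automorphisms of odd prime order $p\neq 5$ of a deformation $X$ of the Hilbert square of a K3 surface. A formula of Boissi\`ere, Nieper-Wi{\ss}kirchen and Sarti computes the dimension of $H^\ast(X^G,\IF_p)$ from the action of $G$ on $H^2(X,\IZ)$. We give a short proof of it. Once one fixed point is known, the spectral sequence of equivariant cohomology degenerates by the Leibniz rule, and the rest is linear algebra. The fixed point is immediate except for non-symplectic automorphisms of order three. For these we give a separate argument, which also closes a gap in the original proof.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

When a group $G$ of prime order $p$ acts on a compact manifold $X$, Smith theory bounds the mod $p$ cohomology of the fixed locus $X^G$ in terms of that of $X$. In the approach of Borel~\cite{Borel} (see also Bredon~\cite{Bredon}), the bound comes from the spectral sequence
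\begin{equation}\label{eq:ss}
E_2^{r,s}=H^r(G;H^s(X,\IF_p))\Longrightarrow H^{r+s}_G(X,\IF_p),
\end{equation}
and it is attained when this sequence degenerates. Boissi\`ere--Nieper-Wi{\ss}kirchen--Sarti~\cite{BNWS} applied this to irreducible holomorphic symplectic manifolds \emph{of $K3^{[2]}$ type}, that is, to deformations of the Hilbert square $\Sigma^{[2]}$ of a K3 surface $\Sigma$. The purpose of this paper is to simplify the proofs of their two main results. The first one concerns the degeneration.

\begin{theorem}\label{th:deg}
Let $X$ be of $K3^{[2]}$ type and let $G\subset\Aut(X)$ have odd prime order~$p$. The spectral sequence \eqref{eq:ss} degenerates at $E_2$ if either
\begin{enumerate}
\item $p\neq 5$, or
\item $X=\Sigma^{[2]}$ and the action is induced by an action on $\Sigma$.
\end{enumerate}
\end{theorem}

Let $T=H^2(X,\IZ)^G$ and let $S$ be the orthogonal of $T$ for the Beauville--Bogomolov form. The second result involves the integers $a$ and $m$ (written $\mathrm{a}_G(X)$ and $\mathrm{m}_G(X)$ in~\cite{BNWS}) determined by
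\begin{equation}\label{eq:am}
\frac{H^2(X,\IZ)}{T\oplus S}\cong(\IZ/p\IZ)^{a},\qquad \rank S=(p-1)m.
\end{equation}

\begin{theorem}\label{th:formula}
Let $X$ be of $K3^{[2]}$ type and let $G\subset\Aut(X)$ have odd prime order $p\neq 5$. Then
\begin{align*}
\dim H^\ast(X^G,\IF_p)&=\tfrac12\left(\bigl(25-2a-(p-2)m\bigr)^2+23-pm\right)\\
&=324-2a(25-a)-(p-2)m(25-2a)+\tfrac12 m\left((p-2)^2m-p\right).
\end{align*}
Moreover $2\leq(p-1)m<23$ and $0\leq a\leq\min\{m,\,23-(p-1)m\}$.
\end{theorem}

These statements contain Theorems~1.1 and~1.2 of \cite{BNWS}, where $p=23$ is excluded. The bound $a\leq m$ was observed by Boissi\`ere--Camere--Sarti~\cite{BCS}.

Both theorems are proven in Section~\ref{ss:proofs}. In \cite{BNWS} the existence of a fixed point is an application of the formula. We reverse the order and find the fixed point first. A $G$-\emph{invariant} Lefschetz class in $H^4(X,\IF_p)$ is then enough for the degeneration (Proposition~\ref{prop:deg}), so we need no derived categories, no equivariant $K$-theory and no Chern number computations. One trace identity (Lemma~\ref{lem:cup}) provides this class and also shows that $H^4=\Sym^2H^2$ modulo $p$; it replaces the computation of the discriminant of a lattice of rank $276$. Finally, the count is made in a single large degree (Proposition~\ref{prop:count}) with the help of two short exact sequences (Lemma~\ref{lem:sym}). This replaces the study of cup products and Tor groups in group cohomology, and the Jordan decomposition of tensor products.

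The fixed point is given at once by the holomorphic Lefschetz formula, unless $G$ is non-symplectic of order three. For $p=3$ the proof in \cite{BNWS} takes for granted that a certain invariant class is equivariant. This is in fact equivalent to $X^G\neq\emptyset$, and it fails for some non-cyclic $3$-groups (Remark~\ref{rem:gap}). The recent fixed point theorem of Macr\`i--Mongardi~\cite{MM} for $K3^{[n]}$ type does not help here, since it relies on \cite{BNWS} for $n=2$. We supply the missing argument in Section~\ref{s:three}. It uses the global Torelli theorem, which \cite{BNWS} does not, and it is needed only for this one case.

Several ingredients are known. Proposition~\ref{prop:deg} is a variant of the Lefschetz argument of Deligne~\cite{Deligne} used in \cite{BNWS}. The control of the extreme rows of \eqref{eq:ss} by a fixed point is standard (see Sikora~\cite{Sikora} and \cite[Proposition~4.5]{BNWS}). Proposition~\ref{prop:structure} is the local form of the Diederichsen--Reiner theorem \cite[Theorem~74.3]{CR}, applied in \cite{BNWS} for $p\leq 19$ and by Menet~\cite{Menet} for all $p$. The computation in Lemma~\ref{lem:cup} is close to those of O'Grady~\cite{OGrady4} and Kapfer~\cite{Kapfer}. No result of \cite{BNWS} is used in our proofs; its statements are numbered as in the arXiv version.

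%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Notation}

In the whole paper $p$ is an odd prime, $G=\langle g\rangle$ has order $p$, and $\sigma=1+g+\cdots+g^{p-1}$. Besides the trivial module $\IF_p$, we use the $\IF_p[G]$-modules
$$
F=\IF_p[G],\qquad J=F/\IF_p\sigma.
$$
Let $V$ be a finite-dimensional $\IF_p[G]$-module. For $r>0$ the space $H^r(G;V)$ is $\ker\sigma/\im(g-1)$ if $r$ is odd and $\ker(g-1)/\im\sigma$ if $r$ is even. Its dimension
$$
b(V)=\dim V-\rank\sigma-\rank(g-1)
$$
is therefore independent of $r>0$.

A \emph{lattice} $L$ is a free $\IZ$-module of finite rank with a non-degenerate integral symmetric form $\langle\cdot,\cdot\rangle$. We put $q(x)=\langle x,x\rangle$, write $L^\vee\subset L\otimes\IQ$ for the dual, and call the order of $L^\vee/L$ the \emph{discriminant}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

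\section{A computation in group cohomology}

\begin{lemma}\label{lem:sym}
If $V\cong\IF_p^{\oplus e}\oplus J^{\oplus(n-e)}\oplus F^{\oplus a}$, then $b(V)=n$ and $b(\Sym^2V)=e+\binom{n}{2}$.
\end{lemma}

\begin{proof}
The function $b$ is additive on direct sums, equals $1$ on $\IF_p$ and vanishes on free modules. By the long exact sequence, $b(P/V')=b(V')$ whenever $P$ is free. For any module $W$ the module $F\otimes W$ is free, so the exact sequence
$$
0\longrightarrow W\longrightarrow F\otimes W\longrightarrow J\otimes W\longrightarrow 0
$$
gives $b(J\otimes W)=b(W)$. In particular $b(J)=b(J\otimes J)=1$, and $b(V)=n$.

As $p$ is odd, $G$ permutes freely the monomial basis of $\Sym^2F$, so this module is free. The symmetric product with $\sigma$ gives an exact sequence
$$
0\longrightarrow F\longrightarrow\Sym^2F\longrightarrow\Sym^2J\longrightarrow 0,
$$
whence $b(\Sym^2J)=0$. Denote by $V_i$ the given summands of $V$. In
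$$
\Sym^2V=\bigoplus_i\Sym^2V_i\oplus\bigoplus_{i<j}V_i\otimes V_j,
$$
the terms with $b\neq 0$ are the squares of the $e$ trivial summands and the $\binom n2$ products of two non-free summands. Each of them contributes $1$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Equivariant cohomology}

In this section $G$ acts holomorphically on a compact connected complex manifold~$X$. Recall that $H^\ast_G(X,\IF_p)$ is the cohomology of $X_G=EG\times_GX$, and that \eqref{eq:ss} is the multiplicative Leray--Serre spectral sequence of $X_G\to BG$.

\subsection{The fixed locus}

The following count is classical.

\begin{proposition}\label{prop:count}
If \eqref{eq:ss} degenerates at $E_2$, then
$$
\dim H^\ast(X^G,\IF_p)=\sum_s b\bigl(H^s(X,\IF_p)\bigr).
$$
\end{proposition}

\begin{proof}
Fix $N>\dim_\IR X$. By the degeneration, the right hand side is the dimension of $H^N_G(X,\IF_p)$. The action is free outside $X^G$, so $H^\ast_G(X,X^G;\IF_p)\cong H^\ast(X/G,X^G;\IF_p)$ vanishes in degrees $\geq N$ (see \cite[Ch.~VII, \S1]{Bredon}). Hence $H^N_G(X,\IF_p)\cong H^N(BG\times X^G,\IF_p)$. By the K\"unneth formula, the dimension of this space is the left hand side.
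\end{proof}

\subsection{Degeneration in the presence of a fixed point}

\begin{proposition}\label{prop:deg}
Suppose that $\dim_\IC X=4$, that $H^{\mathrm{odd}}(X,\IF_p)=0$ and that $X^G\neq\emptyset$. Suppose also that the product with some class $u\in H^4(X,\IF_p)^G$ is a bijection $H^2(X,\IF_p)\to H^6(X,\IF_p)$. Then \eqref{eq:ss} degenerates at $E_2$.
\end{proposition}

\begin{proof}
Call $E_2^{\ast,s}$ the row $s$; only the rows $0,2,4,6,8$ occur. A fixed point gives a section of $X_G\to BG$, so no non-zero differential ends in row $0$. The Thom class of this section restricts to a generator of $H^8(X,\IF_p)$. This generator spans row $8$ over row $0$, so no non-zero differential starts in row $8$.

Assume by induction that $E_k=E_2$, and put $d=d_k$. By the above, $d$ vanishes on the rows $0,2,8$ and sends row $4$ into row $2$. The product with $u\in E_2^{0,4}$ is a bijection from row $2$ to row $6$, since it comes from an isomorphism of $G$-modules. We apply the Leibniz rule three times.
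\begin{itemize}
\item Since $u^2$ is in row $8$, we have $2u\,du=d(u^2)=0$. Hence $du=0$.
\item If $z$ is in row $4$, then $uz$ is in row $8$, so $u\,dz=d(uz)=0$. Hence $dz=0$.
\item Any element of row $6$ is $uy$ with $y$ in row $2$, and $d(uy)=u\,dy=0$.
\end{itemize}
Thus $d=0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The parameters $a$ and $m$}

Let $G$ act by isometries on a lattice $L$, and put $T=L^G$, $S=T^\perp$. The orthogonal projection onto $T\otimes\IQ$ is $\sigma/p$. Hence $S=\ker\sigma$ and $pL\subset T\oplus S$.

\begin{proposition}\label{prop:structure}
There are integers $0\leq a\leq m$ such that $\rank S=(p-1)m$ and $L/(T\oplus S)\cong(\IZ/p\IZ)^a$. The integer $e=\rank T-a$ is non-negative, and
$$
L/pL\cong\IF_p^{\oplus e}\oplus J^{\oplus(m-a)}\oplus F^{\oplus a}.
$$
\end{proposition}

\begin{proof}
We may tensor $L$, $T$ and $S$ with the local ring $R=\IZ_{(p)}$. The ring $\cO=R[G]/(\sigma)\cong R[\exp(2\pi i/p)]$ is a discrete valuation ring. The module $L/T$ is torsion-free and killed by $\sigma$, so it is free over $\cO$. Lift a basis of it to $x_1,\ldots,x_m\in L$.

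By Gaussian elimination on the $x_i$, we may assume that $\sigma x_1,\ldots,\sigma x_a$ are independent in $T/pT$ and that $\sigma x_i\in pT$ for $i>a$. For $i>a$ we subtract $\sigma x_i/p\in T$ from $x_i$, so that $\sigma x_i=0$. Complete $\sigma x_1,\ldots,\sigma x_a$ to a basis of $T$ by vectors $t_1,\ldots,t_e$. Together with the $g^kx_i$ for $0\leq k\leq p-2$ and $1\leq i\leq m$, this gives an $R$-basis of $L$. Therefore
$$
L=\bigoplus_jRt_j\oplus\bigoplus_{i>a}R[G]x_i\oplus\bigoplus_{i\leq a}R[G]x_i\cong R^{\oplus e}\oplus\cO^{\oplus(m-a)}\oplus R[G]^{\oplus a}.
$$
The summands $R$ lie in $T$ and the summands $\cO$ lie in $S$. In $R[G]$ the invariants are $R\sigma$ and $\ker\sigma$ is the augmentation ideal, so their sum has index $p$. All assertions follow.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Automorphisms of fourfolds of $K3^{[2]}$ type}

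\subsection{Basic facts}

From now on $X$ is of $K3^{[2]}$ type, $G\subset\Aut(X)$ and $L=H^2(X,\IZ)$. The integral cohomology of $X$ is torsion-free and vanishes in odd degrees~\cite{MarkmanInt}, and the even Betti numbers are $1,23,276,23,1$. The holomorphic forms on $X$ are spanned by $1,\omega,\omega^2$, where $\omega$ is the symplectic form.

The Beauville--Bogomolov form makes $L$ an even lattice of discriminant $2$, and satisfies the Fujiki relation
\begin{equation}\label{eq:fujiki}
\int_Xxyzw=\langle x,y\rangle\langle z,w\rangle+\langle x,z\rangle\langle y,w\rangle+\langle x,w\rangle\langle y,z\rangle.
\end{equation}
The real classes orthogonal to $\omega$ are those of type $(1,1)$. They form a space of signature $(1,20)$, in which K\"ahler classes have positive square. See Beauville~\cite{Beauville} and O'Grady~\cite[\S2]{OGrady4} for these facts. The group $\Aut(X)$ acts on $L$ by isometries, and it acts faithfully (\cite[Proposition~10]{BeauvilleRem} and \cite[Theorem~2.1]{HT}).

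We also use the holomorphic Lefschetz formula~\cite{AB}: if an automorphism $f$ of a compact complex manifold $Y$ has no fixed point, then for every $i$
\begin{equation}\label{eq:lef}
\sum_j(-1)^j\tr\left(f^\ast\,|\,H^j(Y,\Omega^i_Y)\right)=0.
\end{equation}

\subsection{Proof of the main results}\label{ss:proofs}

\begin{lemma}\label{lem:cup}
Let $\IK$ be a field of characteristic different from $2$ and $5$. The cup product $\mu\colon\Sym^2H^2(X,\IK)\to H^4(X,\IK)$ is an isomorphism. There is a class $u\in H^4(X,\IK)^G$ such that the product with $u$ is a bijection $H^2(X,\IK)\to H^6(X,\IK)$.
\end{lemma}

\begin{proof}
The form on $V=H^2(X,\IK)$ is non-degenerate. We can thus identify $\Sym^2V$ equivariantly with the space of self-adjoint endomorphisms of $V$, sending $xy$ to $z\mapsto\frac12(\langle x,z\rangle y+\langle y,z\rangle x)$. This endomorphism has trace $\langle x,y\rangle$, so \eqref{eq:fujiki} reads
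$$
\int_X\mu(A)\,zw=\bigl\langle(2A+\tr(A)\id)z,\,w\bigr\rangle.
$$
If $\mu(A)=0$, then $2A+\tr(A)\id=0$. Taking traces gives $25\tr(A)=0$, hence $A=0$. As both spaces have dimension $276$, the map $\mu$ is bijective. The invariant class $u=\mu(\id)$ satisfies $\int_Xuzw=25\langle z,w\rangle$, and we conclude by Poincar\'e duality.
\end{proof}

\begin{proposition}\label{prop:fixed}
The group $G$ has a fixed point on $X$.
\end{proposition}

\begin{proof}
Write $g^\ast\omega=\lambda\omega$. If $X^G=\emptyset$, then \eqref{eq:lef} with $i=0$ gives $1+\bar\lambda+\bar\lambda^2=0$. So $p=3$ and $\lambda\neq1$. This case is ruled out by Proposition~\ref{prop:three} below.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:deg}]
By Proposition~\ref{prop:fixed}, we only have to find a class $u$ as in Proposition~\ref{prop:deg}. For $p\neq5$ it is given by Lemma~\ref{lem:cup}. In case (2) with $p=5$, let $\delta\in L$ be half the class of the exceptional divisor. It is invariant and $q(\delta)=-2$. By~\eqref{eq:fujiki} we have $\int_X\delta^2zw=\langle Bz,w\rangle$, where $B$ acts by $-6$ on $\delta$ and by $-2$ on $\delta^\perp$. As $B$ is invertible modulo $5$, we can take $u=\delta^2$.
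\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:formula}]
Let $V=H^2(X,\IF_p)=L/pL$. By Lemma~\ref{lem:cup}, the $G$-modules $H^s(X,\IF_p)$ for $s=0,2,4,6,8$ are $\IF_p$, $V$, $\Sym^2V$, $V$, $\IF_p$. By Proposition~\ref{prop:structure}, the integers in \eqref{eq:am} exist and Lemma~\ref{lem:sym} applies to $V$ with
$$
e=23-(p-1)m-a,\qquad n=e+m-a=23-(p-2)m-2a.
$$
Theorem~\ref{th:deg} and Proposition~\ref{prop:count} now give
$$
\dim H^\ast(X^G,\IF_p)=2+2n+e+\binom n2=\frac{(n+2)^2+2e-n}{2}.
$$
Since $2e-n=23-pm$, this is the first expression in the theorem, and the second is its expansion. The bounds on $a$ say that $0\leq a\leq m$ and $e\geq0$. Finally $(p-1)m$ is even and at most $23$, and it is not zero because $G$ acts faithfully on $L$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Non-symplectic automorphisms of order three}\label{s:three}

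Here the Lefschetz number of $g$ on $\cO_X$ is zero. The idea is to multiply $g$ by a commuting involution, so that it becomes non-zero. The involution comes from a class of square $2$, as in O'Grady~\cite{OGradyInv}. We use four standard results.

\begin{enumerate}
\item[(A)] (Milgram's formula, \cite[Appendix~4]{MH}.) An even lattice of signature $(n_+,n_-)$ and discriminant at most $2$ satisfies $n_+-n_-\equiv0$ or $\pm1\pmod 8$.

\item[(B)] (Cassels~\cite[Ch.~9, Theorem~1.5]{Cassels}.) An indefinite lattice of rank at least $4$ represents every non-zero integer that it represents over $\IZ_\ell$ for all primes $\ell$.

\item[(C)] (Riemann--Roch, \cite{EGL}, \cite[\S2]{OGrady4}.) A line bundle $\cL$ on $X$ with first Chern class $h$ has $\chi(\cL)=\frac18(q(h)+4)(q(h)+6)$.

\item[(D)] (Markman~\cite[Theorems~1.6 and~9.1]{MarkmanTor}.) If $h\in L$ and $q(h)=2$, the involution $\rho_h(x)=-x+\langle x,h\rangle h$ is a monodromy operator. If $X$ is projective, the group of monodromy operators on $L$ that preserve the Hodge structure is a semidirect product
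$$
\Mon^2_{\mathrm{Hdg}}(X)=W\rtimes\Bir(X),
$$
where $W$ is generated by reflections in classes of divisors.
\end{enumerate}
In (D), the group $\Bir(X)$ of birational self-maps is identified with its image in $\mathrm{O}(L)$. This is allowed because a birational map acting trivially on $L$ is an automorphism \cite[Theorem~1.6]{MarkmanTor}, hence the identity.

\begin{proposition}\label{prop:three}
If $p=3$ and $g^\ast\omega=\lambda\omega$ with $\lambda\neq1$, then $X^G\neq\emptyset$.
\end{proposition}

\begin{proof}
Assume that $G$ acts freely.

\smallskip\noindent\emph{Step 1: $X$ is projective and $T$ has signature $(1,6)$.}
As $\lambda\neq1$, the lattice $T$ is orthogonal to $\omega$, so it is of type $(1,1)$. By averaging, $T\otimes\IR$ contains a K\"ahler class, and therefore a rational one. So $X$ is projective and $T$ has signature $(1,22-2m)$.

As in \cite[Proposition~3.5]{MM}, we find $m$ from \eqref{eq:lef} with $i=1$. We have $H^{1,j}=0$ for $j$ even, and $H^{1,3}=\bar\omega\cdot H^{1,1}$ by Lemma~\ref{lem:cup} with $\IK=\IC$. The trace of $g^\ast$ on $H^{1,1}$ is $23-3m-\lambda-\bar\lambda=24-3m$. Hence $(1+\bar\lambda)(24-3m)=0$ and $m=8$.

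\smallskip\noindent\emph{Step 2: there is $h\in T$ with $q(h)=\pm2$.}
Suppose that $q$ vanishes modulo $3$ on $T$. Dividing the form by $3$, we get an even lattice $T'$ with dual $3T^\vee$. Since $T$ is primitive in $L$, its dual $T^\vee$ is the image of $L^\vee$ under the projection $\sigma/3$. So $3T^\vee\subset L^\vee$, and $3T^\vee/T$ embeds in $L^\vee/L$. Thus $T'$ has discriminant at most $2$ and signature $(1,6)$, contrary to (A).

The integral quadratic form $q/2$ therefore takes some value $\varepsilon\in\{1,-1\}$ on $T/3T$. For a prime $\ell\neq3$, the space $T/\ell T$ is an orthogonal summand of $L/\ell L$, so the radical of its bilinear form has dimension at most one. It then contains a non-degenerate plane, and on such a plane $q/2$ takes every non-zero value. So for every prime $\ell$ there is $x\in T$ with $q(x)/2\equiv\varepsilon$ and $\langle x,T\rangle\not\equiv0$ modulo $\ell$. By Hensel's lemma, $q$ represents $2\varepsilon$ on $T\otimes\IZ_\ell$. Now (B) gives $h$.

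\smallskip\noindent\emph{Step 3: $q(h)=-2$ is impossible.}
Since $X$ is simply connected, $h$ is the class of a unique line bundle $\cL$, so $g^\ast\cL\cong\cL$. Rescale this isomorphism so that its third iterate is the identity. Then $\cL$ descends along the \'etale triple cover $X\to X/G$, so $3$ divides $\chi(\cL)$. But $\chi(\cL)=1$ by (C).

\smallskip\noindent\emph{Step 4: $q(h)=2$ is impossible.}
The involution $\rho_h$ preserves the Hodge structure, commutes with $g$ and sends $\omega$ to $-\omega$. Let $\iota$ be its image under the projection $\Mon^2_{\mathrm{Hdg}}(X)\to\Bir(X)$ of (D). This projection is a homomorphism, it sends $g$ to $g$, and its kernel $W$ fixes $\omega$. Hence $\iota$ is a birational involution that commutes with $g$, and $\iota^\ast\omega=-\omega$. The map $f=\iota g$ satisfies
$$
f^6=\id,\qquad f^4=g,\qquad f^\ast\omega=-\lambda\omega.
$$
It acts regularly, by cyclic permutation, on the closure in $X^6$ of the set of points $(x,f(x),\ldots,f^5(x))$ with $x$ general. Let $Y$ be an equivariant projective resolution of this variety (see \cite[Ch.~3]{Kollar}). The first projection $Y\to X$ is a birational morphism and intertwines $f^4$ with $g$, so $f$ has no fixed point on $Y$. The holomorphic forms on $Y$ are those of $X$, so \eqref{eq:lef} with $i=0$ gives $1-\bar\lambda+\bar\lambda^2=0$. But this number equals $-2\bar\lambda$.
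\end{proof}

\begin{remark}\label{rem:gap}
We explain why an argument is needed for $p=3$; this remark is not used above. The proof of \cite[Proposition~6.12]{BNWS} requires the class $u$ of Lemma~\ref{lem:cup} to be the restriction of a class in $H^4_G(X,\IF_3)$. The reasons offered are that $u$ is invariant, and that it is proportional to $c_2(X)$ over $\IQ$. The relation is $6u=5c_2(X)$, which says nothing about $u$ modulo $3$.

Let $\Gamma$ be an elementary abelian $3$-group acting on $X$, and suppose that $u$ lifts to $\tilde u\in H^4_\Gamma(X,\IF_3)$. Since $\int_Xu^2=25\cdot23$ is prime to $3$, multiplying by $\tilde u^2$ and integrating along the fibres shows that $H^\ast(B\Gamma,\IF_3)\to H^\ast_\Gamma(X,\IF_3)$ is injective. By Borel's criterion \cite[Ch.~IV, \S1]{Hsiang}, this forces $X^\Gamma\neq\emptyset$. Together with Proposition~\ref{prop:deg}, it follows that for $\Gamma=G$ the class $u$ lifts if and only if $X^G\neq\emptyset$.

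The two reasons above apply equally to any $\Gamma$, but the lift does not always exist. Take for $X$ the variety of lines on the Fermat cubic fourfold, which is of $K3^{[2]}$ type~\cite{BD}, and for $\Gamma\cong(\IZ/3\IZ)^5$ the group of diagonal automorphisms. The only $\Gamma$-invariant lines in $\IP^5$ are the coordinate lines, and none of them lies on the cubic. So $X^\Gamma=\emptyset$, and $u$ does not lift.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
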